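# Optimal Size and Gap Dependence of the Nonlinear Optic Coefficients of Correlated Polymers

Claude

*Autonomous unpublished manuscript*

---

**Abstract**

The off-resonant dynamic polarizability of order $n$ of an interacting chain with $N$ sites, transfer integrals at most $t$ and gap $\Delta\le t$ is shown to be at most $CNt^n/\Delta^{2n}$. The interactions have finite range, and the constant is independent of their strength. Hückel chains attain the bound, up to a constant, at every order. The sixth-power law for the third order polarizability is therefore a limit for correlated chains as well. Bounds linear in $N$ are also obtained for gapless covalent states, for damped resonances and in higher dimensions.

---

The correction vector technique [1], combined with the density matrix renormalization group, is a standard route to the nonlinear optic (NLO) coefficients and spectra of correlated chains [2,3]. Using it, Ramasesha, Pati, Krishnamurthy, Shuai and Brédas [2] found that the third order polarizability $\gamma$ of short $U$–$V$ chains grows with length with exponents 3.62 and 3.94. They associated the end of this growth with a $\pi$-coherence length, and related the behaviour of $\gamma$ to the excitation spectrum. In this paper, we determine the largest response that a given gap allows in long chains, for every interaction strength and at every order.

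For the bond-alternated Hückel chain, Agrawal, Cojan and Flytzanis [4] obtained $\gamma/N\propto\Delta^{-6}$. Approximate treatments of correlation also give saturation with length [5], while measurements have been fitted with a steeper dependence on the gap [6]. The best known general limit is the sum-rule limit of Kuzyk, $\gamma\lesssim N^2/\Delta^5$ [7], which is not proportional to the size. Gap bounds proportional to the size are known for the linear response of correlated insulators [8] and for the second order response of independent electrons [9]. Rigorous adiabatic theory [10] controls the static response of gapped systems uniformly in the volume, but does not give its optimal dependence on the gap. We know of no earlier sharp bound of this kind for the nonlinear response of interacting chains.

We consider $N$ sites forming a box in $\mathbb Z^\nu$, with distances in the maximum norm. A chain has $\nu=1$. The Hamiltonian is

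$$H=\sum_b(A_b+A_b^\dagger)+W,\qquad A_b=-t_b\sum_\sigma c^\dagger_{j\sigma}c_{i\sigma},\qquad |t_b|\le t. \tag{1}$$

The bonds $b=(i,j)$ are the pairs with $0<|i-j|\le r$, each oriented once. The distance between two bonds is that between their first sites. In $W=\sum_jW_j$, each $W_j$ is an arbitrary real function of the occupation numbers within distance $r$ of $j$. This includes the Hubbard and $U$–$V$ models with any alternation and site energies. Throughout, $C$ and $c$ are positive constants which depend only on $r$, $\nu$ and the order $n$.

We work in any subspace $\mathcal H$ invariant under $H$ and all site occupations $n_j$. For the $U$–$V$ model this can be the singlet space at fixed electron number, so that triplets play no part. The lowest state $G$ in $\mathcal H$ is assumed nondegenerate, with energy $E_0$. Put $K=H-E_0$ and $R(z)=(K-z)^{-1}$, and let $\Sigma$ be the set of nonzero eigenvalues of $K$ in $\mathcal H$.

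A real potential $f$ defines $X(f)=\sum_jf(j)(n_j-1)$. Its gradient is $f'(b)=f(j)-f(i)$, with Euclidean norm $\|f'\|$. We call $f$ *admissible* if $|f(i)-f(j)|\le|i-j|$. The dipole components of a chain of any geometry come from admissible potentials, in units where $e$, $\hbar$ and the largest separation of consecutive sites equal one.

Take potentials $f_0,\dots,f_n$, with $X_k=X(f_k)$, and frequencies $\omega_1,\dots,\omega_n$, with $\omega_0=-\sum_{k\ge1}\omega_k$. For $S\subset I=\{0,\dots,n\}$ write $\omega_S=\sum_{k\in S}\omega_k$. The correction vectors are defined by

$$\phi_\emptyset=G,\qquad (K-\omega_S)\phi_S=\sum_{k\in S}X_k\phi_{S\setminus k}\qquad(\emptyset\ne S\ne I), \tag{2}$$

and the polarizability of order $n$ is

$$\chi_n=\sum_{k\in I}\langle G|X_k|\phi_{I\setminus k}\rangle. \tag{3}$$

Thus $\chi_1=\alpha$, and $\chi_3=\gamma$ is the 24-term expression used in [2]. We introduce damping through the imaginary parts of the $\omega_k$, as in adiabatic switching, whereas [2] puts the same constant in each denominator.

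Let $|\omega|=\sum_{k\ge1}|\omega_k|$. The *detuning* $d(\omega)$ is the least distance from $\Sigma$ of the numbers $\omega_S$ with $\emptyset\ne S\ne I$. If every input frequency has imaginary part $\epsilon>0$, then $d(\omega)\ge\epsilon$.

Our main result is the following. *On a chain, let the potentials be admissible, let $\operatorname{Im}\omega_k\ge0$ for $k\ge1$, and let $0<d\le\min\{t,d(\omega)\}$. Then*

$$|\chi_n|\le C\Big(1+\frac{|\omega|}{d}\Big)^nM_d\,N\min\{N,t/d\}^{(n-1)/2},\qquad M_d=\frac{t^{(n+1)/2}}{d^{(3n+1)/2}}. \tag{4}$$

*In particular, if all excitation energies are at least $\Delta$, where $\Delta\le t$, and $|\omega|\le\Delta/2$, then*

$$|\chi_n|\le CN\frac{t^n}{\Delta^{2n}},\qquad |\gamma|\le CN\frac{t^3}{\Delta^6}. \tag{5}$$

*Conversely, for every $n$, every $\Delta\le ct$ and every $N\ge2t/\Delta$, there is a nearest-neighbour Hückel chain with gap at least $\Delta$ whose static response satisfies $|\chi_n|\ge cNt^n/\Delta^{2n}$.*

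Eqn (5) is the case $d=\Delta/2$ of eqn (4). For $N<t/\Delta$, eqn (4) has Kuzyk's form $N^2t^2/\Delta^5$ at third order. For longer chains it is smaller by a factor of order $t/(N\Delta)$.

The proof has two parts. Gauge invariance bounds the response of a block of $t/d$ sites. Analytic continuation from large imaginary frequencies then shows that distant blocks decouple, with no further loss in the gap.

We begin by expressing $\chi_n$ through gradients alone. Call the frequencies *generic* if no $\omega_S$ in eqn (2) lies in $\Sigma\cup\{0\}$, and assume this for the present. Introduce commuting symbols $s_k$ with $s_k^2=0$, their products $s_S$, and the derivation $Ds_S=\omega_Ss_S$. With $X=\sum_ks_kX_k$ and $\phi=\sum_{S\ne I}s_S\phi_S$, eqn (2) reads

$$(K-X-D)\phi=-s_I\sum_kX_k\phi_{I\setminus k}.$$

The operator $Y=\sum_ks_kX_k/\omega_k$ commutes with $X$ and satisfies $DY=X$. Hence $e^Y(K-X-D)e^{-Y}=K+\mathcal V-D$, where $\mathcal V=\sum_{S\ne\emptyset}s_S\mathcal V_S$. Since $[X_k,A_b]=f_k'(b)A_b$ and $[X_k,W]=0$,

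$$\mathcal V_S=\frac{K_S}{\prod_{k\in S}\omega_k},\qquad K_S=\sum_b\Big(\prod_{k\in S}f_k'(b)\Big)\big(A_b+(-1)^{|S|}A_b^\dagger\big). \tag{6}$$

The coefficients of $\psi=e^Y\phi$ therefore obey $\psi_S=-R(\omega_S)\sum_{\emptyset\ne T\subset S}\mathcal V_T\psi_{S\setminus T}$ for $\emptyset\ne S\ne I$. The coefficient of $s_I$, projected on $G$, gives $\chi_n=-\sum_{T\neq\emptyset}\langle G|\mathcal V_T|\psi_{I\setminus T}\rangle$. Iterating, we obtain the velocity-gauge formula

$$\chi_n\prod_{k\in I}\omega_k=\sum(-1)^m\langle G|K_{S_m}R(\omega_{S_1\cup\dots\cup S_{m-1}})\cdots K_{S_2}R(\omega_{S_1})K_{S_1}|G\rangle, \tag{7}$$

summed over the ordered partitions $(S_1,\dots,S_m)$ of $I$ into nonempty sets. In particular, $\chi_n$ is linear in each potential and is unchanged when a constant is added to it.

Eqn (2) is singular when some $\omega_S$ vanishes, but these secular singularities cancel in $\chi_n$ [11]. To see this, put $s_0=0$ and $I'=\{1,\dots,n\}$. Define left vectors by $\tilde\phi_\emptyset=\langle G|$ and $\tilde\phi_S(K+\omega_S)=\sum_{k\in S}\tilde\phi_{S\setminus k}X_k$, and let $\tilde\phi=\sum_Ss_S\tilde\phi_S$. Then $D(\tilde\phi\phi)=0$, so $\tilde\phi\phi=1$. The operator $\rho=\phi\tilde\phi$ satisfies

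$$D\rho=[K-X,\rho],\qquad \rho^2=\rho,\qquad \chi_n=\operatorname{Tr}X_0\rho_{I'}. \tag{8}$$

The last identity follows on sorting the terms of eqn (3) by the position of $X_0$.

The first identity determines the blocks of $\rho_S$ between $G$ and $G^\perp$ from lower orders, and uses only the inverses of $K\mp\omega_S$ on $G^\perp$. The second determines the two diagonal blocks without any denominator. Thus $\chi_n$ extends holomorphically to the whole set $d(\omega)>0$, and we always use this extension. At $\omega=0$ the same recursion generates the Taylor coefficients of the ground state projector of $K-X$. If all $f_k=f$, the Hellmann–Feynman theorem gives

$$\chi_n(0)=-\frac{d^{\,n+1}}{dF^{n+1}}E_0\big(H-FX(f)\big)\Big|_{F=0}. \tag{9}$$

We next bound the vertices in eqn (7). As in the arguments of Bloch and of Lieb, Schultz and Mattis [12], a gauge twist cannot take the energy below $E_0$. For real $u$, the inequalities $|e^{ix}-1-ix|\le x^2/2$ and $\|A_b\|\le2t$ give, on $\mathcal H$,

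$$0\le e^{iuX_k}Ke^{-iuX_k}\le K+iuK_{\{k\}}+2tu^2\|f_k'\|^2.$$

Let $0<\lambda\le t$, and choose $u$ of either sign with $2tu^2\|f_k'\|^2=\lambda$. Then

$$\pm iK_{\{k\}}\le(2t/\lambda)^{1/2}\|f_k'\|\,(K+\lambda).$$

For $|S|\ge2$, the Cauchy–Schwarz inequality gives $\|K_S\|\le4t\prod_{k\in S}\|f_k'\|$. With $B=(K+\lambda)^{-1/2}$, both cases are covered by

$$\|BK_SB\|\le4\prod_{k\in S}\Big[(t/\lambda)^{1/2}\|f_k'\|\Big]. \tag{10}$$

Let $d_0$ be the least distance of the $\omega_S$ from $\Sigma\cup\{0\}$. We have $B^{-1}G=\lambda^{1/2}G$ and $\|B^{-1}R(\omega_S)B^{-1}\|\le1+(\lambda+|\omega|)/d_0$. Each term of eqn (7) has at most $n$ resolvents, so

$$|\chi_n|\le C\lambda\Big(\frac t\lambda\Big)^{(n+1)/2}\Big(1+\frac{\lambda+|\omega|}{d_0}\Big)^n\prod_{k\in I}\frac{\|f_k'\|}{|\omega_k|}. \tag{11}$$

Small values of $\omega_S$ are removed by a *circle average*. Write $\omega+\zeta$ for $(\omega_1+\zeta,\dots,\omega_n+\zeta)$, and suppose $0<d\le d(\omega)$. For $|\zeta|\le d/(2n)$ the detuning remains at least $d/2$. There are at most $2^n-1$ values of $\zeta$ at which one of the sums $(\omega+\zeta)_S$ vanishes. Some radius in $(0,d/(2n))$ differs from all their moduli by at least $d/(2^{n+2}n)$. On the circle of this radius $d_0\ge cd$, and $\chi_n(\omega)$ is the mean of $\chi_n(\omega+\zeta)$ over it.

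Applying eqn (11) on this circle with $\lambda=d$, we find for all complex frequencies and all $0<d\le\min\{t,d(\omega)\}$ that

$$|\chi_n|\le C(1+|\omega|/d)^nM_d\prod_{k\in I}\|f_k'\|. \tag{12}$$

For uniform fields this grows as $N^{(n+1)/2}$, since locality has not yet been used. For that we need the Lieb–Robinson bound for lattice fermions [13]. Suppose that a time dependent Hamiltonian consists of even terms of bounded range, with total norm at most $Ct$ at each site. Then even operators $O,O'$ of bounded support, a distance $x$ apart, satisfy

$$\|[O(\tau),O']\|\le C\|O\|\,\|O'\|\,e^{v|\tau|-x},\qquad v=Ct. \tag{13}$$

This holds for the model (1) however large $W$ is. The $W_j$ commute, so conjugation by $e^{iW\tau}$ preserves norms and enlarges supports by at most $2r$. The cited bound can therefore be applied to the hopping terms in the interaction picture of $W$.

Suppose now that $\operatorname{Im}\omega_k\ge v+t$ for all $k\ge1$. With $s_0=0$, the operator $\hat\rho=e^Y\rho e^{-Y}$ satisfies $D\hat\rho=[K+\mathcal V,\hat\rho]$ and $\chi_n=\operatorname{Tr}X_0\hat\rho_{I'}$. Taking the trace of this equation of motion with $X_0$, and also solving it order by order, gives

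$$\chi_n=-\sum_{S\ni0}\operatorname{Tr}\mathcal V_S\hat\rho_{I\setminus S},\qquad
\hat\rho_S=-i\int_0^\infty e^{i\omega_S\tau}e^{-iK\tau}\sum_{\emptyset\ne T\subset S}[\mathcal V_T,\hat\rho_{S\setminus T}]\,e^{iK\tau}\,d\tau. \tag{14}$$

Hence $\chi_n\prod_k\omega_k$ is a sum of $m$-fold integrals, $m\le n$, of ground state averages of nested commutators $[\dots[O_0,O_1],\dots,O_m]$. Each $O_i$ is a time evolved $A_b$ or $A_b^\dagger$. If $\tau$ is the sum of the integration variables, all time differences are at most $\tau$, and the exponential weight has modulus at most $e^{-(v+t)\tau}$. The coefficients, summed over all choices of bonds, have total modulus at most $C\prod_k\|f_k'\|_1$.

Let the supports of two of the gradients be a distance $x>0$ apart. In a term with nonzero coefficient, two of the $m+1$ bonds are at least this far apart. The bonds therefore split into two groups separated by at least $x/n$. Take the first $O_i$ whose bond is not in the group of $O_0$. Expanding its commutator with the preceding operators by the Leibniz rule, and using eqn (13), bounds the nested commutator by $Ct^{m+1}e^{v\tau-x/n}$ (compare [14]). The integrals contribute $t^{-m}$, and every $|\omega_k|\ge t$. Thus

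$$|\chi_n|\le Ct^{-n}e^{-x/n}\prod_k\|f_k'\|_1\qquad(\operatorname{Im}\omega_k\ge v+t,\ k\ge1). \tag{15}$$

We now carry this decay down to the physical frequencies. The step will be used three times, so we state it in general form. Let $\operatorname{Im}\omega_k\ge0$ for $k\ge1$ and $0<d\le\min\{t,d(\omega)\}$, and put

$$\ell=\lceil t/d\rceil,\qquad \eta=\frac{d}{12n},\qquad \Omega=\{\operatorname{Im}\zeta\ge\eta\}\cup\{|\zeta|\le6\eta\}.$$

On $\Omega$ we have $d(\omega+\zeta)\ge\eta$, so $\chi_n(\omega+\zeta)$ is holomorphic there. *Suppose that, for some $M\ge t^{-n}$ and an integer $p\ge0$ depending only on $n$, all potentials satisfy*

$$|\chi_n(\omega+\zeta)|\le CM(1+|\zeta|/d)^p\prod_k\|f_k'\|\qquad(\zeta\in\Omega). \tag{16}$$

*If each gradient is supported on at most $C\ell^\nu$ bonds, and two of the supports are at least $q\ell$ apart, then*

$$|\chi_n(\omega)|\le CMe^{-cq}\prod_k\|f_k'\|. \tag{17}$$

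*Moreover, on a chain all admissible potentials satisfy*

$$|\chi_n(\omega)|\le CMN\min\{N,\ell\}^{(n-1)/2}. \tag{18}$$

For $q=0$, eqn (17) is contained in eqn (16). For $q>0$ consider

$$g(\zeta)=\frac{\chi_n(\omega+\zeta)}{M(1-i\zeta/d)^p\prod_k\|f_k'\|}.$$

By eqn (16), $|g|\le C$ in the strip $\eta\le\operatorname{Im}\zeta\le v+t$. On its upper edge, eqn (15) and $\|f_k'\|_1\le C\ell^{\nu/2}\|f_k'\|$ give $|g|\le C\ell^{\nu(n+1)/2}e^{-q\ell/n}$. Hadamard's three-lines theorem yields

$$|g(\zeta)|\le C\big(\ell^{\nu(n+1)/2}e^{-q\ell/n}\big)^\theta,\qquad\theta=\frac{\operatorname{Im}\zeta-\eta}{v+t-\eta}.$$

On the disc $|\zeta-2i\eta|\le\eta/2$ we have $c/\ell\le\theta\le C/\ell$. Since $\ell^{1/\ell}\le2$, the power of $\ell$ becomes a constant, and $|g|\le Ce^{-cq}$ on this disc. This is why no logarithm of $t/\Delta$ appears in eqn (5).

The concentric disc of radius $4\eta$ lies in $\Omega$, and $\zeta=0$ lies on the circle of radius $2\eta$. The three-circles theorem, applied to $\chi_n(\omega+\zeta)$ with radii $\eta/2$, $2\eta$ and $4\eta$, proves eqn (17).

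To obtain eqn (18), divide the steps $j\to j+1$ of the chain into consecutive blocks of length $\ell$, the last possibly shorter. Up to a constant, $f_k=\sum_af_k^{(a)}$, where $f_k^{(a)}$ has the increments of $f_k$ in block $a$ and no others. Its gradient is supported within distance $r$ of that block and has squared norm at most $C\min\{N,\ell\}$.

Expand $\chi_n$ by multilinearity. There are at most $C\lceil N/\ell\rceil(1+q)^n$ choices of blocks whose extreme labels differ by $q$. By eqn (17), each contributes at most $CMe^{-cq}\min\{N,\ell\}^{(n+1)/2}$. Summing over $q$ gives eqn (18).

Finally, eqn (12) at $\omega+\zeta$, with $\eta$ in place of $d$, verifies eqn (16) with $p=n$ and $M=(1+|\omega|/d)^nM_d\ge t^{-n}$. This proves eqns (4) and (5). It also shows that the terms spread over more than $q$ blocks contribute at most $Ce^{-cq}$ times the bound. In this sense the $\pi$-coherence length is at most $Ct/\Delta$ at every order.

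To show that eqn (5) cannot be improved, we compare it with a solvable case. Put $t=1$ and take a Hückel segment of $2L$ sites, with $L$ even. All transfer integrals equal one except the central one, which is $1/\sqrt3$. The site energies are $-u(j-L-\frac12)/L^2$. Let $h$ be the one-electron matrix, and for $j\le L$ let $y_{j+1}$ be the determinant of $Z/L-h$ restricted to the first $j$ sites. Then

$$y_0=0,\quad y_1=1,\quad y_{j+1}=e_jy_j-y_{j-1},\qquad e_j=\frac ZL+\frac{u(j-L-\frac12)}{L^2}.$$

For $P_m=(-1)^my_{2m+1}$ and $Q_m=(-1)^{m+1}y_{2m}$ this becomes

$$Q_{m+1}=Q_m+e_{2m+1}P_m,\qquad P_{m+1}=P_m-e_{2m+2}Q_{m+1}.$$

Each step is a rotation through $(e_{2m+1}+e_{2m+2})/2$, with an error $O(L^{-2})$ uniform on compact sets of complex $(Z,u)$. As $\sum_{j\le L}e_j=Z-u/2$, the pair $(P_{L/2},Q_{L/2})$ tends to $(\cos\vartheta_-,\sin\vartheta_-)$, where $\vartheta_\pm=Z/2\pm u/4$. The right half gives the same with $\vartheta_+$. Expanding the determinant across the central bond, we obtain the locally uniform limit

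$$\det(Z/L-h)\to\cos\vartheta_-\cos\vartheta_+-\tfrac13\sin\vartheta_-\sin\vartheta_+=\tfrac23\cos Z+\tfrac13\cos\tfrac u2. \tag{19}$$

For real $u$ the zeros are $\pm Z_*(u)+2\pi\mathbb Z$, with $Z_*(u)=\arccos(-\frac12\cos\frac u2)$. They are simple and at least $2\pi/3$ apart. The function $Z_*$ is periodic and not constant, so it is not a polynomial. We can therefore fix a real $u_0$ with $Z_*^{(n+1)}(u_0)\ne0$.

By Hurwitz's theorem, for large $L$ there is a level $Z_L(u)/L$ which is analytic in a fixed neighbourhood of $u_0$. The function $Z_L$ converges there to $Z_*$ with all derivatives. At $u_0$ this level is more than $1/L$ from every other level.

Fill all the lower levels doubly, and either leave this level empty or fill it doubly too. Both closed shells have gap at least $1/L$. A field $F$ with $f(j)=j$ changes $u$ by $L^2F$, apart from energy shifts linear in $F$. By eqn (9), the two static responses differ in modulus by $2L^{2n+1}|Z_L^{(n+1)}(u_0)|$. One of the fillings thus has $|\chi_n|\ge cL^{2n+1}$.

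Place $\lfloor N/(2L)\rfloor$ copies with this filling in a row, with zero transfer between them. Any remaining sites are isolated, high in energy and empty. The gap is still at least $1/L$ and the responses add, so $|\chi_n|\ge cNL^{2n}$. Taking for $L$ the largest even integer not exceeding $t/\Delta$ completes the proof of the main result.

In correlated polyenes the lowest singlet excitation can be covalent, and can lie well below the optical gap. Electron-hole symmetry, which is used in [2] to exclude spurious resonances, then gives a better bound. Suppose that a unitary involution of $\mathcal H$ commutes with $H$ and reverses every $n_j-1$. Call the eigenspace containing $G$ *covalent* and the other *ionic*. *On a chain, let all ionic excitation energies be at least $E$, where $E\le t$. For admissible potentials, $\operatorname{Im}\omega_k\ge0$ $(k\geq1)$, $|\omega|\le E/4$ and $0<d\le\min\{E,d(\omega)\}$,*

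$$|\gamma|\le CN\frac{t^2\min\{N,t/d\}}{E^4d}\le CN\frac{t^3}{E^4d^2}. \tag{20}$$

The proof uses weighted estimates of Agmon type [16]. For two indices $k,l$ put

$$x=(E/t)^{1/2}\frac{X_k}{\|f_k'\|},\qquad y=(E/t)^{1/2}\frac{X_l}{\|f_l'\|},\qquad w=(1+x^2+y^2)^{1/2}.$$

Let $a_b$ be the sum of the moduli of the changes in $x$ and $y$ under a hop across $b$. Then $a_b\le2$ and $t\sum_ba_b^2\le4E$. A real function $g(x,y)$ with $|\nabla g|\le Cw^m$, where $m=0$ or $1$, changes in this hop by at most $Ca_bw^m$.

In the occupation basis, the matrix elements of $[g,[K,g]]$ are those of $-K$ multiplied by the squared change of $g$. The identity $2gKg=g^2K+Kg^2+[g,[K,g]]$ therefore gives, for every $\Phi\in\mathcal H$,

$$\langle g\Phi|K|g\Phi\rangle\le\operatorname{Re}\langle g^2\Phi|K\Phi\rangle+CE\|w^m\Phi\|^2. \tag{21}$$

First take $\Phi=G$ and $g=xw^m$ or $yw^m$. The vector $gG$ is ionic, so $\|gG\|\le C\|w^mG\|$. Using $m=0$ and then $m=1$, we get $\|w^2G\|\le C$.

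Next take $\Phi=R(z)yG$ with $|z|\le E/2$, and $g=w$. Both $\Phi$ and $w\Phi$ are ionic, and $\|\Phi\|\le C/E$. Since $K\Phi=z\Phi+yG$, eqn (21) gives

$$\tfrac12E\|w\Phi\|^2\le\|w\Phi\|\,\|w^2G\|+C/E.$$

Thus $\|w\Phi\|\le C/E$, which implies

$$\|X_kR(z)X_lG\|\le CtE^{-2}\|f_k'\|\,\|f_l'\|.$$

Each of the 24 terms of $\gamma$ is a matrix element of one resolvent between two such vectors. For generic frequencies with $|\omega|\le E/2$, it follows that $|\gamma|\le Ct^2E^{-4}d_0^{-1}\prod_k\|f_k'\|$.

We can now check eqn (16) with $M=t^2/(E^4d)\ge t^{-3}$ and $p=7$. For $\zeta\in\Omega$ with $|\zeta|\le E/24$, it follows from the last estimate and a circle average with detuning $\eta$. For $|\zeta|>E/24$ we have $|\omega|\le6|\zeta|$, and eqn (12) gives the factor $Ct^2d^{-5}(1+|\zeta|/d)^3$. Here $t^2d^{-5}=M(E/d)^4\le CM(|\zeta|/d)^4$. Eqn (18) then gives eqn (20).

The same argument controls damped resonances. Suppose, in addition to the conditions of eqn (4), that $d\le\lambda\le t$ and $\lambda\le|\omega_k|\le n\lambda$ for all $k\in I$. This covers harmonic generation and degenerate four-wave mixing at photon energy $\lambda$. Then

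$$|\chi_n|\le CN\frac{t^n}{\lambda^{(n+1)/2}\,d^{(3n-1)/2}}. \tag{22}$$

To prove this, take $M=(t/\lambda)^{(n+1)/2}d^{-n}\ge t^{-n}$ and $p=2n$. For $\zeta\in\Omega$ with $|\zeta|\le\lambda/(2n)$, eqn (16) follows from eqn (11) and a circle average, because all the shifted frequencies remain comparable to $\lambda$ in modulus. For larger $|\zeta|$ it follows from eqn (12), since $M_d=M(\lambda/d)^{(n+1)/2}$. Eqn (18) again gives the result.

These bounds can be applied in both regimes studied in [2]. In the uniform Hubbard chain, which represents the spin density wave regime, the Bethe ansatz gives gapless covalent excitations and a finite charge gap [17]. As long as the ionic gap stays above $E$, eqn (20) with damping $\epsilon$ gives $|\gamma|\le CNt^3/(E^4\epsilon^2)$ at every length, for $|\omega|\le E/4$.

In the charge density wave regime the lowest excitation energy falls below the photon energy $\lambda\le t$. If there is no excitation between $\lambda/2$ and $4\lambda$, eqn (4) bounds the undamped third harmonic coefficient by $CNt^3/\lambda^6$, however small the lowest gap becomes. Under these spectral conditions, a size exponent greater than one cannot persist in either regime.

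Coupled chains and other lattices with $\nu>1$ require only a different final summation. Assume the conditions of eqn (5), let every side of the box be at least $t/\Delta$, and let all $f_k$ equal one admissible potential $f$. Then

$$|\chi_n|\le CNM_\Delta\,(t/\Delta)^{\nu(n-1)/2}. \tag{23}$$

This is analogous to the absolute bound of Glimm and Jaffe on the renormalized coupling in $\varphi^4$ theory [18].

For the proof put $d=\Delta/2$, so that eqn (17) holds with $M=CM_\Delta$. We use the partition of unity and the ramps

$$g_a(j)=\prod_{i=1}^\nu\max\{0,\,1-|j_i/\ell-a_i|\},\qquad u_m(x)=\min\{\max\{x-m\ell,0\},\ell\},$$

where $a\in\mathbb Z^\nu$ and $m\in\mathbb Z$. At most $CN/\ell^\nu$ of the $g_a$ are nonzero on the box. For each of these, let $h_a$ be the value of $f$ at some site of its support. Since $f=\sum_mu_m(f)$ up to a constant, with a finite sum covering the range of $f$,

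$$\chi_n(f,\dots,f)=\sum_{m,a}\chi_n\big(u_m(f)-u_m(h_a),\ (f-m\ell)g_a,\ f-h_a,\ \dots,\ f-h_a\big).$$

Insert the partition of unity in the other $n$ arguments, with labels $a_k$, and put $q=\max_k|a_k-a|$. On the supports which occur, $|f-h_a|\le(q+2)\ell$. The first argument therefore vanishes unless $|h_a/\ell-m|<q+3$. In the surviving terms all gradients are bounded by $C(1+q)$.

By eqn (17), each such term is at most $CM_\Delta\ell^{\nu(n+1)/2}(1+q)^{n+1}e^{-cq}$. For given $a$ and $q$ there are at most $C(1+q)^{\nu n+1}$ of them. Summation proves eqn (23). The third order results are collected in table 1.

Table 1: Upper bounds on $|\gamma|/N$, up to a constant independent of the interaction strength.

| Case | Bound | Eqn |
|---|---|---|
| Chain with gap $\Delta$, off resonance | $t^3/\Delta^6$ (optimal) | (5) |
| Chain with ionic gap $E$ and detuning $d$ | $t^3/(E^4d^2)$ | (20) |
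| Chain at photon energy $\lambda$ and detuning $d$ | $t^3/(\lambda^2d^4)$ | (22) |
| Lattice of dimension $\nu$ with gap $\Delta$, parallel fields | $t^{2+\nu}/\Delta^{5+\nu}$ | (23) |

Optimality has been proved only for eqn (5). The constants have not been optimized, so the bounds fix the scaling and do not replace a calculation for a particular oligomer. They also depend on the range $r$, and the Pariser–Parr–Pople model with an untruncated Coulomb tail is not covered.

In conclusion, the largest off-resonant polarizability per site of a long chain with gap $\Delta$ is of order $t^n/\Delta^{2n}$ at every order $n$. Finite-range interactions between the site occupations, of whatever strength, cannot raise this power above the one reached by independent electrons. Beyond a coherence length of order $t/\Delta$, the ratio of $\gamma$ to the $N^2$ sum-rule limit must fall at least as fast as $1/N$.
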